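\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\neps}{n_\varepsilon}
\newcommand{\ueps}{u_\varepsilon}
\newcommand{\Ieps}{I_\varepsilon}
\newcommand{\teps}{t_\varepsilon}
\newcommand{\rhoeps}{\rho_\varepsilon}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Var}{Var}

\title{Extinction and recovery under selection and small mutations:\\
a sharp criterion, with application to time-dependent environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

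\begin{abstract}
We consider the small mutation limit of a nonlocal parabolic Lotka-Volterra equation, for an initial population that need not be viable. Costa, Etchegaray and Mirrahimi gave sufficient conditions for persistence and for extinction during a short time. We determine the fate of the population in all cases. In a constant environment there is an explicit time $T^*$ such that the population is asymptotically extinct before $T^*$ and persists after $T^*$. In the concave case, recovery occurs strictly later than was expected. The proof uses a compactness argument that needs no BV estimate and applies to growth rates that are only continuous in the trait and measurable in time. For environments of bounded variation in time, including piecewise constant ones, and under a Lipschitz condition on the strength of competition, we show that the limit is unique. Two examples show that neither condition can be removed.
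\end{abstract}

\section{Introduction}
\subsection{Model and motivations}

We study the limit $\eps\to0$ in the selection-mutation model
\begin{equation}\label{eq:n}
\begin{cases}
\partial_t\neps-\eps\Delta\neps=\frac1\eps\,\neps R(t,x,\Ieps(t)),\qquad x\in\Rd,\ t>0,\\
\Ieps(t)=\int_{\Rd}\psi(x)\neps(t,x)\dx x,\qquad \neps(0,\cdot)=\neps^0 .
\end{cases}
\end{equation}
Here $\neps$ is the density of individuals with trait $x$, and the growth rate $R$ decreases with the total consumption $\Ieps$. We call the environment \emph{constant} if $R=R(x,I)$. We then write $r=R(\cdot,0)$, and call a trait \emph{viable} if $r(x)>0$.

The Hamilton-Jacobi approach was proposed in \cite{DJMP} and justified in \cite{PB,BMP,LMP}. When $\Ieps$ stays away from zero, it satisfies a BV estimate, and a subsequence of $\ueps=\eps\ln\neps$ converges to a solution of $\partial_tu=|\nabla u|^2+R(x,I(t))$ with the constraint $\max_xu=0$. Uniqueness for this problem was proved in \cite{MR} in a concave setting, and by Calvez and Lam \cite{CL} for $R\in C^2$ and $I\in BV$. Error estimates are given in \cite{GMR}. Gaudeul and Hivert \cite[Section 1]{GH} conjecture that uniqueness still holds when $R$ depends on time, and they explore extinction numerically. A formal analysis of evolutionary rescue in a related model appears in \cite{HGT}.

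Our starting point is the survival criterion of Costa, Etchegaray and Mirrahimi \cite[Theorem 1.3]{CEM}. Let $n^0$ and $u^0$ be the limits of $\neps^0$ and $\eps\ln\neps^0$, and let $\Gamma_0=\{u^0=0\}$. In a constant environment, they prove that $\Ieps$ is bounded below on bounded time intervals if $\Supp n^0$ contains a viable trait. They also prove that $\Ieps\to0$ on some interval $(0,T_0)$ if $r<0$ on $\Gamma_0$, and that $\Ieps$ is small at some time if $r\le0$ on $\Gamma_0$. Three questions remain. The first is the critical case where $r$ vanishes on $\Gamma_0$ \cite[Remark 1.4]{CEM}. The second is the case where $\Gamma_0$ contains a viable trait but $\Supp n^0$ does not \cite[Remark 1.5]{CEM}. The third is whether, and when, an asymptotically extinct population recovers.

We answer these three questions under weaker assumptions, and we describe the limit through any number of extinctions and recoveries when the environment varies. Our results concern the deterministic model, in which an exponentially small population can grow again. See \cite{CMMT} for stochastic models in which small populations truly disappear.

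\subsection{Assumptions}
\subsubsection{General assumptions}
\noindent\textbf{Assumptions on $\psi$ and $R$:} there are positive constants $\psi_m,\psi_M,K_0$ and $K_1\ge1$ such that
\begin{gather}
\psi\text{ is continuous and }\psi_m\le\psi\le\psi_M,\tag{H1}\label{H1}\\
R\text{ is locally bounded, measurable in $t$, continuous in $(x,I)$, and }R\le K_0,\tag{H2}\label{H2}\\
K_1^{-1}(J-I)\le R(t,x,I)-R(t,x,J)\le K_1(J-I)\quad\text{for }0\le I\le J.\tag{H3}\label{H3}
\end{gather}
\textbf{Assumptions on the initial condition:} the functions $\neps^0\ge0$ are bounded in $L^1(\Rd)$, and there is $u^0:\Rd\to[-\infty,0]$, not identically $-\infty$ and with compact superlevel sets, such that
\begin{equation}\tag{H4}\label{H4}
\limsup_{\eps\to0}\eps\ln\int_F\neps^0\le\sup_Fu^0\quad(F\text{ closed}),\qquad
\liminf_{\eps\to0}\eps\ln\int_O\neps^0\ge\sup_Ou^0\quad(O\text{ open}).
\end{equation}
We refer to all of these conditions on $\neps^0$ as \eqref{H4}. They hold in the setting of \cite{CEM}, where $\eps\ln\neps^0\le A-B|x|$ converges locally uniformly to $u^0$. They also allow the indicator function of a ball. More generally, if the masses are bounded above and below and
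\begin{equation}\label{eq:tight0}
\lim_{L\to\infty}\limsup_{\eps\to0}\eps\ln\int_{|x|\ge L}\neps^0=-\infty,
\end{equation}
then \eqref{H4} holds along a subsequence \cite[Lemma 4.1.23]{DZ}. Conversely, \eqref{H4} implies \eqref{eq:tight0}.

The solution of \eqref{eq:n} is understood through the Feynman-Kac formula. If $B$ is a Brownian motion and $X_s=y+\sqrt{2\eps}B_s$, then for bounded $\varphi$,
\begin{equation}\label{eq:FK}
\int\varphi\,\neps(t)=\int\neps^0(y)\,\mathbb E\Big[\varphi(X_t)\exp\Big(\frac1\eps\int_0^tR(s,X_s,\Ieps(s))\dx s\Big)\Big]\dx y .
\end{equation}
For $\varphi=\psi$ this is a Volterra equation for $\Ieps$. By \eqref{H2}--\eqref{H3} and Picard iteration, it has a unique continuous solution.

\subsubsection{Assumptions for uniqueness}
For every $L>0$, there are a constant $C_L$ and a nondecreasing right-continuous function $V$ such that, for $0\le s\le t\le L$ and $|x|,|y|,I,J\le L$,
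\begin{gather}
|R(t,x,I)-R(s,x,I)|\le V(t)-V(s),\tag{H5}\label{H5}\\
|\partial_IR(t,x,I)-\partial_IR(s,y,J)|\le V(t)-V(s)+C_L(|x-y|+|I-J|).\tag{H6}\label{H6}
\end{gather}

\subsection{Main results and plan of the paper}

For a nonnegative $J\in L^\infty_{\rm loc}([0,\infty))$ and a path $\gamma\in H^1(0,t;\Rd)$, define the action and the value function
\begin{equation}\label{eq:action}
\A^J_t(\gamma)=u^0(\gamma(0))+\int_0^t\Big(R(s,\gamma(s),J(s))-\frac{|\dot\gamma(s)|^2}4\Big)\dx s,\qquad
u^J(t,x)=\sup_{\gamma(t)=x}\A^J_t(\gamma).
\end{equation}
Thus $u^J$ is the variational solution of $\partial_tu=|\nabla u|^2+R(t,x,J(t))$ with initial value $u^0$ (see \cite[Theorem 2]{CL} for the link with viscosity solutions). The limit problem is to find $I\in L^\infty_{\rm loc}([0,\infty))$ such that
\begin{equation}\tag{P}\label{P}
I\ge0,\qquad u=u^I,\qquad m(t):=\max_xu(t,x)\le0\ \text{ for }t>0,\qquad I\,m=0\ \text{ a.e.}
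\end{equation}
For $t>0$ we set
\[
\Gamma_t=\{u(t,\cdot)=0\},\qquad c(t,x)=\min\{J\ge0:R(t,x,J)\le0\},\qquad \hat I(t)=\max_{x\in\Gamma_t}c(t,x),
\]
with $\hat I(t)=0$ if $\Gamma_t$ is empty. Note that $0\le c\le K_0K_1$. Finally, let
\[
M(t)=\sup_\gamma\A_t^{J}(\gamma)\quad\text{with }J\equiv0 .
\]
This is the growth exponent in the absence of competition, and it depends only on the data.

\begin{theo}\label{th:cv}
Assume \eqref{H1}--\eqref{H4}. Every sequence $\eps\to0$ has a subsequence along which:
\begin{enumerate}
\item[i)] $\Ieps\to I$ in $L^1_{\rm loc}([0,\infty))$ and $\ueps\to u$ locally uniformly in $(0,\infty)\times\Rd$, where $(u,I)$ solves \eqref{P}, and $I=\hat I$ a.e.
\item[ii)] For every $t>0$, $\eps\ln\Ieps(t)\to m(t)$, and the mass of $\neps(t,\cdot)$ outside any neighbourhood of $\Gamma_t$ tends to $0$.
\item[iii)] For every $t>0$,
\[
K_1^{-1}\sup_{0<s\le t}M(s)_+\le\int_0^tI(s)\dx s\le K_1\sup_{0<s\le t}M(s)_+ .
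\]
\end{enumerate}
\end{theo}

In particular, in any environment, $\Ieps\to0$ in $L^1(0,T)$ if and only if $M\le0$ on $(0,T]$.

We now turn to constant environments. For $E\in\R$, let
\[
D(E)=\inf\Big\{-u^0(\sigma(0))+\int_0^1\sqrt{(E-r(\sigma))_+}\,|\dot\sigma|\ :\ \sigma\in W^{1,1}(0,1;\Rd),\ r(\sigma(1))\ge E\Big\},
\]
with $\inf\emptyset=+\infty$. This is the cost of reaching a trait of growth rate at least $E$, measured in the Agmon metric \cite{Ag}. The \emph{recovery time} is
\begin{equation}\label{eq:Tstar}
T^*=\inf_{E>0}\frac{D(E)}{E}.
\end{equation}
It depends only on $u^0$ and $r$, and it is finite exactly when a viable trait exists. Our main result is the following.

\begin{theo}\label{th:main}
Assume \eqref{H1}--\eqref{H4} and that the environment is constant.
\begin{enumerate}
\item[i)] For $t>0$, $M(t)=\sup_{E\in\R}\,(tE-D(E))$. Hence $M$ is convex, and $M(t)>0$ if and only if $t>T^*$.
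\item[ii)] (Extinction before $T^*$.) $\Ieps\to0$ locally uniformly on $(0,T^*)$. Moreover $\eps\ln\Ieps(t)\to\min(M(t),0)$ for all $t>0$.
\item[iii)] (Persistence after $T^*$.) For $T^*<t_1<T<\infty$,
\[
\liminf_{\eps\to0}\ \inf_{[t_1,T)}\Ieps\ \ge\ \frac{M(t_1)}{K_1t_1}>0 .
\]
\item[iv)] (Persistence from time $0$.) Suppose that $\neps^0$ converges weakly to a measure $n^0$, and let $0<T<\infty$. Then $\liminf_{\eps\to0}\inf_{[0,T)}\Ieps>0$ if and only if $\Supp n^0\cap\{r>0\}\ne\emptyset$.
\item[v)] For any limit in Theorem \ref{th:cv}, the function $I=\hat I$ is nondecreasing. Along the corresponding subsequence, if $\teps\to t>0$, then
\begin{equation}\label{eq:pointwise}
I(t^-)\le\liminf\Ieps(\teps)\le\limsup\Ieps(\teps)\le I(t).
\end{equation}
\end{enumerate}
If $\{r>0\}$ is bounded, then iii) and iv) also hold with $T=+\infty$.
\end{theo}

No subsequence is needed in ii)--iv). The set $\{r>0\}$ is bounded under the assumptions of \cite{CEM}, so the lower bound $\underline I(T)$ obtained there can be taken independent of $T$.

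\begin{rema}
If $\Gamma_0$ contains a viable trait $x_0$, then $D(r(x_0))=0$ and $T^*=0$. This settles the case of \cite[Remark 1.5]{CEM}: $\Ieps$ tends to $0$ along some times $\teps\to0$, but it is bounded below on every interval $[t_1,T]$ with $t_1>0$.
\end{rema}

The critical case is decided by a pointwise test. We also revisit the concave setting of \cite[Theorem 1.6 iii)]{CEM}, where $r<0$ on $\Gamma_0$ and the maximum point $\overline x(t)$ of $u(t,\cdot)$ reaches $\{r=0\}$ at a time $\overline T$. Recovery was expected to occur at $\overline T$ \cite[Section 4.1]{CEM}.

\begin{prop}\label{pr:crit}
Assume \eqref{H1}--\eqref{H4} and that the environment is constant.
\begin{enumerate}
\item[i)] If $r\in W^{2,\infty}_{\rm loc}(\Rd)$, then $T^*=0$ if and only if
\begin{equation}\label{eq:test}
\sup_{\{u^0\ge-1\}}\Big(r+\frac{|\nabla r|^2}{\lambda}+\lambda u^0\Big)>0\qquad\text{for every }\lambda>0 .
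\end{equation}
In particular, $T^*=0$ if $r(x_0)=0$ and $\nabla r(x_0)\neq0$ for some $x_0\in\Gamma_0$.
\item[ii)] In the setting of \cite[Theorem 1.6 iii)]{CEM}, one always has $\overline T<T^*<\infty$, and every limit $I$ has a positive jump at $T^*$.
\end{enumerate}
\end{prop}

For example, \cite[Section 5.1]{CEM} simulates $r(x)=\frac14-x^2$ with $\neps^0$ uniform on $[-0.7,-0.6]$. The best path from $x$ is $s\mapsto x\cosh(2t-2s)/\cosh(2t)$, so $M(t)=t/4-0.18\tanh(2t)$. The exponent $M$ starts to increase at $t\approx0.31$, and the population recovers at $T^*\approx0.60$.

We finally return to varying environments.

\begin{theo}\label{th:uniq}
Assume \eqref{H1}--\eqref{H6}. Then \eqref{P} has exactly one solution, and the convergences in Theorem \ref{th:cv} hold for the whole family.
\end{theo}

For the quadratic Hamiltonian, this extends \cite{CL} by allowing extinction, a dependence on time, and multipliers $I$ that are only bounded. It covers every $R$ of class $C^2$ satisfying \eqref{H2}--\eqref{H3}, and gives in that case the uniqueness conjectured in \cite{GH}. We do not treat the more general Hamiltonians of \cite{CL,GH}.

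\begin{coro}\label{co:switch}
Assume \eqref{H1}--\eqref{H4}, with $R=R_j(x,I)$ on $[T_j,T_{j+1})$, where $0=T_0<T_1<\dots\to\infty$. Let $(u,I)$ be a limit in Theorem \ref{th:cv}, and let $T_j^*$ be given by \eqref{eq:Tstar} for the data $u(T_j,\cdot)$ and $R_j(\cdot,0)$, with $u(0,\cdot)=u^0$. On $(T_j,T_{j+1})$, the function $I$ is nondecreasing, vanishes for $t<T_j+T_j^*$, and is positive for $t>T_j+T_j^*$. If each $\partial_IR_j$ is locally Lipschitz, the whole family converges.
\end{coro}

Unlike \cite[Corollary 1.7]{CEM}, this needs no concavity and continues past extinctions. The next result shows that Theorem \ref{th:uniq} requires both kinds of regularity.

\begin{prop}\label{pr:ex}
Let $d=1$ and $\psi=1$. In each of the following classes, there are a growth rate satisfying \eqref{H2}--\eqref{H3} and two families of initial data satisfying \eqref{H4}, with the same $u^0$ and the same $n^0$, for which the limits of $\Ieps$ on some interval $(0,T)$ differ.
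\begin{enumerate}
\item[i)] $R$ is smooth in $x$ and affine in $I$, with coefficients that are $\alpha$-H\"older in $t$ for every $\alpha<1$. Here one limit equals $1$ and the other vanishes on an interval.
\item[ii)] $R$ is independent of $t$ and satisfies all the assumptions on the growth rate in \cite[Section 1.2.1]{CEM}.
\end{enumerate}
\end{prop}

Several of our tools come from earlier work. The use of \eqref{eq:FK} with large deviations goes back to Freidlin \cite{Fr}. Champagnat and Henry \cite{CH} applied it to \eqref{eq:n}, and obtained a limit in which $R$ is averaged against a Young measure. The idea of reading the limiting competition from the zeros of $u$ appears in Champagnat and Jabin \cite{CJ}, for a chemostat model. The integration by parts in the uniqueness proof is that of \cite{CL}, where the monotonicity of $I$ is also established in the BV setting. The step that replaces the usual BV estimate is the one-sided bound of Lemma \ref{le:upper}, which forces the Young measure to be a Dirac mass.

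Theorems \ref{th:cv} and \ref{th:main} are proved in Sections \ref{se:cv} and \ref{se:main}, and Proposition \ref{pr:crit} in Section \ref{se:crit}. Section \ref{se:uniq} treats uniqueness and switching environments. The examples are constructed in Appendix \ref{se:ex}.

\section{Proof of Theorem \ref{th:cv}}\label{se:cv}

Throughout, $\eps$ is small and $C$ denotes constants independent of $\eps$.

\subsection{Preliminary estimates}
By \eqref{eq:FK} and It\^o's formula, for $\varphi\in C^2_b(\Rd)$ the function $t\mapsto\int\varphi\neps$ is locally absolutely continuous, and
\begin{equation}\label{eq:weak}
\eps\frac{\rm d}{{\rm d}t}\int\varphi\,\neps=\int\big(\eps^2\Delta\varphi+R(t,x,\Ieps(t))\,\varphi\big)\neps .
\end{equation}
Thus $\rhoeps=\int\neps$ satisfies $\eps\rhoeps'\le(K_0-\psi_m\rhoeps/K_1)\rhoeps$, and for all times
\[
\rhoeps\le\rho_M:=\max\big(\sup_\eps\rhoeps(0),\,K_0K_1/\psi_m\big),\qquad \Ieps\le\overline I:=\psi_M\rho_M .
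\]
The reflection principle gives
\begin{equation}\label{eq:gauss}
\mathbb P\Big(\sup_{s\le t}|X_s-X_0|\ge\delta\Big)\le2d\,e^{-\delta^2/(4d\eps t)} .
\end{equation}
Combining \eqref{eq:tight0}, \eqref{eq:FK}, \eqref{eq:gauss} and $R\le K_0$, we obtain for every $T<\infty$
\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\limsup_{\eps\to0}\ \sup_{t\le T}\ \eps\ln\int_{|x|\ge L}\neps(t,x)\dx x=-\infty .
\end{equation}

\subsection{Convergence of \texorpdfstring{$(\ueps)_\eps$}{u}}
Let $(J_\eps)$ be a sequence of uniformly bounded nonnegative functions of time. A subsequence generates a Young measure \cite{Ba}. This is a family $(\nu_t)$ of probability measures such that
\begin{equation}\label{eq:young}
\int_0^Tg(t,J_\eps(t))\dx t\to\int_0^T\!\!\int g(t,J)\,\nu_t({\rm d}J)\dx t
\end{equation}
for all $T$ and all locally bounded $g$ that are measurable in $t$ and continuous in $J$. Set $\overline R(t,x)=\int R(t,x,J)\nu_t({\rm d}J)$. The next lemma adapts \cite[Section 4]{CH} to our assumptions.

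\begin{lemme}\label{le:ld}
Define $\neps$ by \eqref{eq:FK} with $J_\eps$ in place of $\Ieps$, and $u$ by \eqref{eq:action} with $\overline R(s,\gamma(s))$ in place of $R(s,\gamma(s),J(s))$. Then $u$ is finite and continuous on $(0,\infty)\times\Rd$, the supremum defining it is attained, and $\eps\ln\neps\to u$ locally uniformly there. Moreover, $u(t,x)\to-\infty$ as $|x|\to\infty$, uniformly for $t\in(0,T]$.
\end{lemme}

\begin{proof}
We use Varadhan's lemma \cite[Theorem 4.3.1]{DZ} in the following form. Let $\mu_\eps$ be measures of bounded mass on a Polish space, satisfying a large deviation principle with good rate function $\mathcal I$. If $F_\eps\le C$, and $F_\eps(z_\eps)\to F(z)\in\R$ whenever $z_\eps\to z$, then
\[
\eps\ln\int e^{F_\eps/\eps}\dx\mu_\eps\to\max(F-\mathcal I).
\]
The usual proof applies, because each $z$ has a neighbourhood on which $F_\eps$ is eventually within any prescribed distance of $F(z)$.

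Let $\beta$ be a standard Brownian bridge on $[0,1]$, and let $\mu_\eps$ be the product of $\neps^0(y)\dx y$ and the law of $\sqrt{2\eps}\beta$. By \eqref{H4} and Schilder's theorem \cite[Theorem 5.2.3]{DZ}, both factors satisfy large deviation principles and are exponentially tight. Hence $\mu_\eps$ satisfies one with the good rate function $\mathcal I(y,w)=-u^0(y)+\frac14\int_0^1|\dot w|^2$, where $w(0)=w(1)=0$. Conditioning \eqref{eq:FK} on $X_t=x$ gives
\[
\neps(t,x)=(4\pi\eps t)^{-d/2}\int e^{F_\eps/\eps}\dx\mu_\eps,\qquad
F_\eps=-\frac{|x-y|^2}{4t}+\int_0^tR(s,\gamma(s),J_\eps(s))\dx s,
\]
where $\gamma(s)=y+\frac st(x-y)+\sqrt t\,w(s/t)$.

Let $(\teps,x_\eps,y_\eps,w_\eps)\to(t,x,y,w)$ with $t>0$. The corresponding paths $\gamma_\eps$ are uniformly bounded and converge to $\gamma$ on $[0,t)$. So for each $s<t$, $R(s,\gamma_\eps(s),\cdot)\to R(s,\gamma(s),\cdot)$ locally uniformly. By dominated convergence and \eqref{eq:young}, the integral in $F_\eps$ tends to $\int_0^t\overline R(s,\gamma(s))\dx s$. Since $\int_0^t|\dot\gamma|^2=|x-y|^2/t+\int_0^1|\dot w|^2$, Varadhan's lemma gives $\eps\ln\neps(\teps,x_\eps)\to u(t,x)$, with the supremum attained. The sequence $(\teps,x_\eps)$ is arbitrary, so $u$ is continuous and the convergence is locally uniform. The last claim follows from $u(t,x)\le K_0T+\sup_y\big(u^0(y)-|x-y|^2/(4T)\big)$.
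\end{proof}

Taking $J_\eps=I$ on bounded time intervals, we see that these properties of $u$ hold for every solution of \eqref{P}. The next lemma then applies too, with $\overline R=R(t,x,I(t))$.

\begin{lemme}\label{le:zero}
Suppose that $u\le0$ in Lemma \ref{le:ld}. Let $x\in\Gamma_t$, and let $\gamma$ be optimal for $u(t,x)$. Then
\begin{equation}\label{eq:fb}
\int_t^{t+h}\overline R(s,x)\dx s\le0\le\int_{t-h}^t\overline R(s,\gamma(s))\dx s\qquad\text{for }0<h<t .
\end{equation}
Consequently, for a.e.\ $t$, $\overline R(t,\cdot)=0$ on $\Gamma_t$.
\end{lemme}

\begin{proof}
Extending $\gamma$ by the constant $x$ shows that the first integral is at most $u(t+h,x)\le0$. The second is at least $u(t,x)-u(t-h,\gamma(t-h))\ge0$. Almost every $t$ is a Lebesgue point of $s\mapsto\overline R(s,\cdot)$, with values in the separable space $C(\overline B_L)$, for all integers $L$. At such a point, divide \eqref{eq:fb} by $h$ and let $h\to0$.
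\end{proof}

We now take $J_\eps=\Ieps$, along a subsequence that generates a Young measure. By Lemma \ref{le:ld} and \eqref{eq:tight}, $m=\max_xu$ is continuous and $\eps\ln\Ieps(t)\to m(t)$. Since $\Ieps\le\overline I$, we have $m\le0$. For the same reasons, if $t_0>0$ and $U\supset\Gamma_{t_0}$ is open, there is $h>0$ such that $\int_{U^c}\neps(t)\to0$ uniformly for $|t-t_0|\le h$. This proves ii).

We shall use the following consequence. Given $\eta>0$ and a bounded open set $U\supset\Gamma_{t_0}$, choose $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le\psi$, and with $\varphi\ge\psi-\eta/(2\rho_M)$ near $\Gamma_{t_0}$. If $\Gamma_{t_0}$ is empty, take $\varphi=0$. Then there is $h>0$ such that, for small $\eps$,
\begin{equation}\label{eq:Y}
Y(t):=\int\varphi\,\neps(t)\quad\text{satisfies}\quad Y\le\Ieps\le Y+\eta\ \text{ on }[t_0-h,t_0+h].
\end{equation}

\subsection{Strong convergence of \texorpdfstring{$(\Ieps)_\eps$}{I}}

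\begin{lemme}\label{le:upper}
For a.e.\ $t_0>0$, $\limsup\Ieps(t_0)\le\hat I(t_0)$. In a constant environment, $\limsup\Ieps(\teps)\le\hat I(t_0)$ whenever $\teps\to t_0>0$.
\end{lemme}

\begin{proof}
Let $t_0$ be a Lebesgue point of $t\mapsto R(t,\cdot,\cdot)\in C(\overline B_L\times[0,\overline I])$ for all integers $L$. Set $a=\hat I(t_0)$ and fix $\eta>0$. Since $R(t_0,\cdot,a)\le0$ on $\Gamma_{t_0}$, there is a bounded open set $U\supset\Gamma_{t_0}$ on which $R(t_0,\cdot,a)\le\eta$. Take $Y$ as in \eqref{eq:Y}, and set
\[
\omega(t)=\sup_{U\times[0,\overline I]}|R(t,\cdot,\cdot)-R(t_0,\cdot,\cdot)|,\qquad Z=(Y-a-2K_1\eta)_+ .
\]
When $Z(t)>0$, \eqref{H3} gives $R(t,x,\Ieps)\le R(t,x,Y)\le-\eta+\omega(t)$ on $U$. Hence, by \eqref{eq:weak},
\[
\eps Z'\le-\eta Z+\overline I\omega+C\eps^2\quad\text{a.e.}
\]
Gronwall's lemma yields
\[
Z(t_0)\le\overline Ie^{-\eta h/\eps}+\frac{C\eps^2}\eta+\frac{\overline I}\eps\int_0^he^{-\eta s/\eps}\omega(t_0-s)\dx s .
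\]
The last term tends to $0$, by integration by parts, because $\int_{t_0-s}^{t_0}\omega=o(s)$. So $\limsup\Ieps(t_0)\le a+(2K_1+1)\eta$, and $\eta$ is arbitrary. In a constant environment, $\omega=0$ for every $t_0$, and the same inequality gives $Z(\teps)\to0$.
\end{proof}

We can now prove i). Applying \eqref{eq:young} to $g(t,J)=(J-\limsup\Ieps(t))_+$ and using Lemma \ref{le:upper}, we find that $\nu_t$ is supported in $[0,\hat I(t)]$ for a.e.\ $t$. If $\hat I(t)=0$, then $\nu_t=\delta_0$. Otherwise, choose $x\in\Gamma_t$ with $c(t,x)=\hat I(t)$. The function $R(t,x,\cdot)$ is positive on $[0,\hat I(t))$ and vanishes at $\hat I(t)$. By Lemma \ref{le:zero}, its integral against $\nu_t$ is zero, for a.e.\ such $t$. Therefore $\nu_t=\delta_{\hat I(t)}$ a.e.

Set $I=\hat I$. Taking $g(t,J)=|J-I(t)|$ in \eqref{eq:young} shows that $\Ieps\to I$ in $L^1_{\rm loc}$. Moreover $\overline R=R(t,x,I(t))$, and $I(t)=0$ when $m(t)<0$. Hence $(u,I)$ solves \eqref{P}.

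To prove iii), apply \eqref{H3} along each path. This gives
\begin{equation}\label{eq:mM}
m(t)+K_1^{-1}\int_0^tI\le M(t)\le m(t)+K_1\int_0^tI .
\end{equation}
The right inequality and $m\le0$ give the lower bound in iii). If $\int_0^tI>0$, let $s$ be the last zero of $m$ in $(0,t]$. Then $\int_0^tI=\int_0^sI\le K_1M(s)$, which is the upper bound.\qed

\section{Proof of Theorem \ref{th:main}}\label{se:main}

\subsection{The recovery time}
We prove i), by a form of the Maupertuis principle. Given a path $\gamma$ on $[0,t]$, let $E=\max r(\gamma)$. Then
\[
r(\gamma)-\tfrac14|\dot\gamma|^2\le E-\sqrt{E-r(\gamma)}\,|\dot\gamma| .
\]
The part of $\gamma$ up to a time where $r(\gamma)=E$ is admissible for $D(E)$. So the action of $\gamma$, with $J\equiv0$, is at most $tE-D(E)$.

Conversely, fix $E$ and an admissible curve $\sigma$, parametrized by arc length $l$. Write $\varrho(l)=r(\sigma(l))$. If $\varrho(0)\ge E$, the constant path $\sigma(0)$ has action at least $u^0(\sigma(0))+tE$. Otherwise, for $e\in[\varrho(0),E]$, set
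\[
L(e)=\min\{l:\varrho(l)\ge e\},\qquad\Phi(e)=te-\int_0^{L(e)}\sqrt{e-\varrho(l)}\dx l .
\]
Both $L$ and the integral are nondecreasing and left-continuous in $e$. Hence $\Phi$ is upper semicontinuous, and has a maximum point $e_*$. For $\varrho(0)\le e<e_*$, the inequality $\Phi(e)\le\Phi(e_*)$ gives
\[
t(e_*-e)\ge\int_0^{L(e)}\big(\sqrt{e_*-\varrho}-\sqrt{e-\varrho}\,\big)\dx l\ge(e_*-e)\int_0^{L(e)}\frac{{\rm d}l}{2\sqrt{e_*-\varrho}} .
\]
Letting $e\uparrow e_*$, we get $\int_0^{L(e_*)}{\rm d}l/(2\sqrt{e_*-\varrho})\le t$. This also holds if $e_*=\varrho(0)$, since then $L(e_*)=0$. We can therefore follow $\sigma$ at speed $2\sqrt{e_*-\varrho}$, reach $\sigma(L(e_*))$ by time $t$, and then stay there. This path has action
\[
u^0(\sigma(0))+\Phi(e_*)\ge u^0(\sigma(0))+\Phi(E)\ge u^0(\sigma(0))+tE-\int\sqrt{(E-\varrho)_+}\dx l .
\]
This proves the formula for $M$. Since $D\ge0$, we have $M(t)>0$ exactly when $tE>D(E)$ for some $E>0$, that is, when $t>T^*$.

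\subsection{Monotonicity of the limit}
We allow the environment to vary in the next lemma, for use in Section \ref{se:uniq}.

\begin{lemme}\label{le:mono}
Assume \eqref{H2}--\eqref{H5}, and let $(u,I)$ be any solution of \eqref{P}. Then $I=\hat I$ a.e. For every $T$, the function $\hat I+K_1V$ is nondecreasing on $(0,T]$, where $V$ is given by \eqref{H5} for a large enough $L$.
\end{lemme}

\begin{proof}
For a.e.\ $t$, either $\Gamma_t$ is empty and $I(t)=0$, or $\Gamma_t$ is nonempty and $R(t,\cdot,I(t))=0$ on it, by Lemma \ref{le:zero}. In both cases $I(t)=\hat I(t)$.

Take $L>\max(T,K_0K_1)$ with $\Gamma_t\subset B_L$ for all $t\le T$. By \eqref{H2}, \eqref{H3} and \eqref{H5}, $c$ is continuous in $x$, and $|c(t,x)-c(s,x)|\le K_1|V(t)-V(s)|$ on $B_L$. So $c+K_1V$ is nondecreasing and right-continuous in $t$, and is therefore jointly upper semicontinuous. Since $u$ is continuous, $G=\hat I+K_1V$ is upper semicontinuous on $(0,T]$.

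We claim that for each $s\in(0,T)$ there are times $t>s$, arbitrarily close to $s$, with $G(t)\ge G(s)$. This is clear if $\hat I(s)=0$. Otherwise, pick $x\in\Gamma_s$ with $c(s,x)=\hat I(s)$. By \eqref{eq:fb}, every interval $(s,s+h)$ contains a set of positive measure on which $R(t,x,I(t))\le0$, that is, $I(t)\ge c(t,x)$. For a.e.\ such $t$,
\[
G(t)\ge c(t,x)+K_1V(t)\ge G(s),
\]
which proves the claim. Now let $0<s<t\le T$. The closed set $\{\tau\in[s,t]:G(\tau)\ge G(s)\}$ has a largest element, and by the claim this element is $t$.
\end{proof}

\subsection{Asymptotic extinction and recovery}
We prove v), ii) and iii) for finite $T$. Fix a limit $(u,I)$ with $I=\hat I$. By Lemma \ref{le:mono} with $V=0$, $I$ is nondecreasing. Let $\tau\in[0,\infty]$ be such that $I=0$ on $(0,\tau)$ and $I>0$ on $(\tau,\infty)$. By \eqref{eq:mM}, $M(t)=m(t)\le0$ for $t\le\tau$. For $t>\tau$ we have $m(t)=0$, so \eqref{eq:mM} gives $0<M(t)\le K_1tI(t^-)$. In view of i),
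\begin{equation}\label{eq:tau}
\tau=T^*,\qquad m=\min(M,0),\qquad I(t^-)\ge\frac{M(t)}{K_1t}\quad\text{for }t>T^* .
\end{equation}

The upper bound in \eqref{eq:pointwise} is Lemma \ref{le:upper}. For the lower bound, let $\teps\to t_0$ with $a=I(t_0^-)>0$, and fix $0<\eta<a/2$. The second inequality in \eqref{eq:fb} gives $R(\cdot,a)\ge0$ on $\Gamma_{t_0}$. So $R(\cdot,a-\eta)\ge\eta/(2K_1)$ on a bounded open set $U\supset\Gamma_{t_0}$. Take $Y$ and $h$ as in \eqref{eq:Y}, with $h$ so small that $I(t_0-h)>a-\eta$. Here $Y$ is of class $C^1$. At any time in $[t_0-h,t_0+h]$ where $Y=a-2\eta$, we have $\Ieps\le a-\eta$, and hence
\[
\eps Y'\ge\frac{\eta(a-2\eta)}{2K_1}-C\eps^2>0 .
\]
By the $L^1$ convergence, $\Ieps>a-\eta$ at some time in $(t_0-h,t_0-h/2)$. At that time $Y>a-2\eta$, and this inequality then persists until $t_0+h$. So $\liminf\Ieps(\teps)\ge a-2\eta$, which proves v).

Assertions ii) and iii) follow along the subsequence from \eqref{eq:pointwise} and \eqref{eq:tau}. Their statements do not involve the subsequence, so they hold for the whole family.

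\subsection{Asymptotic persistence for all times}
Suppose that $\{r>0\}$ is bounded, and let $t_1>T^*$. To prove iii) with $T=\infty$, it suffices to show that $\liminf\inf_{[t_1,\infty)}\Ieps\ge I(t_1^-)$ along each subsequence as above. If this fails, there is $a\in(0,I(t_1^-))$ such that, after a further extraction,
\[
\teps=\min\{t\ge t_1:\Ieps(t)\le a\}
\]
is finite. By \eqref{eq:pointwise}, $\teps\to\infty$.

We first control the tails on $[t_1,\teps]$. On this interval $\Ieps\ge a$, so $R(x,\Ieps)\le-2\kappa$ outside $\{r>0\}$, where $\kappa=a/(2K_1)$. Given $N>0$, use \eqref{eq:tight} to choose a ball $B_L\supset\{r>0\}$ outside which $\neps(t_1)$ has mass at most $e^{-N/\eps}$. Choose a smooth $\theta:\Rd\to[0,N]$ with $|\nabla\theta|^2\le\kappa/2$, equal to $0$ on $B_L$ and to $N$ outside a larger ball $B_{L_N}$. Then $Z=\int e^{\theta/\eps}\neps$ satisfies $Z(t_1)\le\rho_M+1$, and
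\[
\eps Z'=\int(\eps\Delta\theta+|\nabla\theta|^2+R)\,e^{\theta/\eps}\neps\le-\kappa Z+(K_0+\kappa)\rho_M .
\]
Hence $\int_{|x|\ge L_N}\neps(t)\le Ce^{-N/\eps}$ on $[t_1,\teps]$.

Since $\hat I(t_1)>a$, there is a trait $y$ with $R(y,a)>0$. For $z\in\overline B_{L_1}$, let $\gamma_z$ move from $z$ to $y$ at constant velocity during $[0,1]$, and then stay at $y$. Fix $S$ so large that
\begin{equation}\label{eq:S}
\int_0^S\big(R(\gamma_z,a)-\tfrac14|\dot\gamma_z|^2\big)\dx s>0\qquad\text{for all }z\in\overline B_{L_1}.
\end{equation}
The data $\neps(\teps-S)$ satisfy \eqref{eq:tight0} and have mass at least $a/\psi_M$. Along a subsequence they satisfy \eqref{H4}, with a function $\tilde u^0$ that vanishes at some $z\in\overline B_{L_1}$. Let $(\tilde u,\tilde I)$ be a limit of the shifted solutions $\neps(\teps-S+\cdot)$. If $\tilde I(S^-)\le a$, then $\tilde I\le a$ on $(0,S)$, and \eqref{eq:S} gives $\tilde u(S,y)>0$, which is impossible. So $\tilde I(S^-)>a$. Now \eqref{eq:pointwise}, for the shifted solutions, gives $\liminf\Ieps(\teps)>a$. This contradicts the definition of $\teps$.

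\subsection{The initial layer}
It remains to prove iv). By \eqref{eq:tight0}, $\neps^0\to n^0$ against bounded continuous functions.

\paragraph{The condition is necessary.} Suppose that $r\le0$ on $\Supp n^0$, and fix $S>0$. By \eqref{eq:FK},
\[
\eta_\eps:=\sup_{t\le\eps S}\int r_+\neps(t)\le e^{K_0S}\sup_{t\le\eps S}\int\neps^0(y)\,\mathbb E[r_+(X_t)]\dx y\to e^{K_0S}\int r_+\dx n^0=0 .
\]
On $[0,\eps S]$ we have $\eps\rhoeps'\le\eta_\eps-k\rhoeps^2$, with $k=\psi_m/K_1$. By comparison, $\rhoeps(\eps S)\le1/(kS)+\sqrt{\eta_\eps/k}$. As $S$ is arbitrary, $\Ieps(\teps)\to0$ for some $\teps\to0$.

\paragraph{The condition is sufficient.} Let $x_0\in\Supp n^0$ be viable. By \eqref{H4}, $u^0(x_0)=0$, so $T^*=0$. By iii), it is enough to bound $\rhoeps$ below on some fixed interval $[0,h]$.

\emph{Step 1: a lower bound on $\int_0^t\Ieps$.} Choose $a,\ell>0$ with $r\ge a$ on $B(x_0,\ell)$. The $C^2$ function $\varphi=(1-|x-x_0|^2/\ell^2)_+^3$ satisfies $\Delta\varphi\ge-C\varphi$, since $\Delta\varphi\ge0$ near the boundary of its support. So $P=\int\varphi\neps$ satisfies
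\begin{equation}\label{eq:Pmass}
\eps P'\ge(a/2-K_1\Ieps)P,\qquad P(0)\ge P_0>0,
\end{equation}
with $P_0$ independent of $\eps$. Since $P\le\rho_M$, we deduce that
\begin{equation}\label{eq:intI}
K_1^{-1}\int_0^t\Ieps\ge2bt-C\eps,\qquad\text{where }b=\frac a{4K_1^2}.
\end{equation}

\emph{Step 2: traits with a small growth rate disappear.} By \eqref{eq:tight}, there is $\chi\in C_c^\infty(\Rd;[0,1])$ such that $Y=\int\chi\neps$ satisfies $\rhoeps-Y\to0$ uniformly on $[0,1]$. The set $N=\Supp\chi\cap\{r\le b/2\}$ is compact, so $r\le b$ on its $2\delta$-neighbourhood for some $\delta>0$. Consider in \eqref{eq:FK} a path with $X_t\in N$ and $\sup_{s\le t}|X_s-X_0|<\delta$. It stays in $\{r\le b\}$, so its weight is at most $Ce^{-bt/\eps}$, by \eqref{H3} and \eqref{eq:intI}. The other paths are controlled by \eqref{eq:gauss}. Fixing $h\le1$ with $K_0h<\delta^2/(4dh)$, we get
\[
\int_N\neps(t)\le Ce^{-bt/\eps}+o(1)\qquad\text{uniformly on }[0,h].
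\]

\emph{Step 3: a barrier.} Let $y_0=b/(8K_1\psi_M)$. At times in $[0,h]$ where $Y\le y_0$, we have $K_1\Ieps\le b/4$. Then $P'\ge0$ by \eqref{eq:Pmass}, and $R(\cdot,\Ieps)\ge b/4$ on $\Supp\chi\setminus N$. Thus, whenever $Y=y_0$,
\[
\eps Y'\ge\frac{by_0}4-C\int_N\neps-C\eps^2 .
\]
By Step 2, there is a constant $A$ such that the right-hand side is positive for $t\in[A\eps,h]$.

On $[0,A\eps]$, \eqref{eq:Pmass} gives $P\ge P_0e^{-K_1\overline IA}$. After time $A\eps$, $P$ does not decrease as long as $Y<y_0$. Once $Y\ge y_0$, this remains true until time $h$. Therefore $\rhoeps\ge\min(y_0,P_0e^{-K_1\overline IA})$ on $[0,h]$, which completes the proof of Theorem \ref{th:main}.\qed

\section{The critical case and the concave case}\label{se:crit}

\subsection{Proof of Proposition \ref{pr:crit} i)}
By Theorem \ref{th:main} i), $T^*=0$ if and only if $M(t)>0$ for all small $t$. Actions are taken here with $J\equiv0$.

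Let $t$ be small and let $\gamma$ have positive action on $[0,t]$. Set $x=\gamma(0)$, $p=\nabla r(x)$ and $e=\int_0^t|\dot\gamma|^2$. Then $u^0(x)\ge-K_0t\ge-1$, $e\le4K_0t$ and $|\gamma-x|\le\sqrt{te}$. So $\gamma$ stays in a fixed ball, and Taylor's formula gives
\[
0<u^0(x)+tr(x)+t^{3/2}|p|\sqrt e-(\tfrac14-Ct^2)e\le u^0(x)+tr(x)+2t^3|p|^2 .
\]
If $T^*=0$ and $\lambda>0$, we apply this with $t$ so small that $1/t\ge\lambda$ and $2t^2\le1/\lambda$. Dividing by $t$ and using $u^0\le0$ gives \eqref{eq:test}.

Conversely, let $u^0(x)\ge-1$ and $p=\nabla r(x)$. For $t$ small, uniformly in $x$, the path $s\mapsto x+stp$ has action at least
\[
u^0(x)+tr(x)+(\tfrac14-Ct^2)t^3|p|^2\ge t\Big(r(x)+\frac{t^2}8|p|^2+\frac8{t^2}u^0(x)\Big).
\]
So \eqref{eq:test} with $\lambda=8/t^2$ gives $M(t)>0$.\qed

\subsection{Proof of Proposition \ref{pr:crit} ii)}
By \cite[Theorem 1.6 iii)]{CEM}, on $(0,\overline T)$ we have $I=0$, the function $u$ is a classical solution with a unique maximum point $\overline x(t)$, and $r(\overline x(t))<0$. On this interval $M(t)=u(t,\overline x(t))\le0$ and $M'(t)=r(\overline x(t))<0$. Hence $M(\overline T)<0$, and $T^*>\overline T$ by continuity of $M$.

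A viable trait exists in this setting, so $T^*<\infty$ and $M(T^*)=0$. By convexity, $M(t)\ge\kappa(t-T^*)$ for $t>T^*$, with $\kappa=-M(\overline T)/(T^*-\overline T)>0$. On the other hand, \eqref{eq:mM} gives $M(t)\le K_1(t-T^*)I(t)$. Therefore $I\ge\kappa/K_1$ on $(T^*,\infty)$.\qed

\section{Uniqueness and application to switching environments}\label{se:uniq}

\subsection{Proof of Theorem \ref{th:uniq}}
Existence follows from Theorem \ref{th:cv}. Let $(u_1,I_1)$ and $(u_2,I_2)$ be distinct solutions, with maxima $m_1$ and $m_2$. By Lemma \ref{le:mono}, we may assume that $I_1$ and $I_2$ have bounded variation on each $(0,T)$. Set
\[
t_0=\sup\{t\ge0:I_1=I_2\text{ a.e.\ on }(0,t)\},\qquad W(t)=\int_{t_0}^t(I_1-I_2).
\]
Given $h\in(0,1)$, let $t$ be the first time at which $|W|$ reaches its maximum over $[t_0,t_0+h]$. Exchanging the solutions if necessary, we have $W(t)>0$.

Since $W(s)<W(t)$ for $t_0\le s<t$, we have $I_1>I_2\ge0$ on a subset of positive measure of each interval $(s,t)$. As $I_1m_1=0$ a.e.\ and $m_1$ is continuous, $m_1(t)=0$. Let $\gamma$ be a path with $\A^{I_1}_t(\gamma)=0$. Then $u^0(\gamma(0))\ge-K_0t$ and $\int_0^t|\dot\gamma|^2\le4K_0t$. So $\gamma$ stays in a ball independent of $h$, and $\int_{t_0}^t|\dot\gamma|\le C\sqrt h$.

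Following \cite{CL}, we write
\[
0\ge\A_t^{I_2}(\gamma)-\A_t^{I_1}(\gamma)=\int_{t_0}^t\phi\,W'\dx s,\qquad
\phi(s)=-\int_0^1\partial_IR\big(s,\gamma(s),\theta I_1(s)+(1-\theta)I_2(s)\big)\dx\theta .
\]
We have $\phi\ge K_1^{-1}$. By \eqref{H6}, with all variations taken on open intervals,
\[
\Var_{(t_0,t)}\phi\le\Var_{(t_0,t_0+h)}V+C\big(\sqrt h+\Var_{(t_0,t_0+h)}I_1+\Var_{(t_0,t_0+h)}I_2\big).
\]
The right-hand side tends to $0$ with $h$. For small $h$, integration by parts then gives
\[
0\ge\phi(t^-)W(t)-\int_{(t_0,t)}W\dx\phi\ge\big(K_1^{-1}-\Var_{(t_0,t)}\phi\big)W(t)>0,
\]
a contradiction.\qed

\subsection{Proof of Corollary \ref{co:switch}}
By Theorem \ref{th:cv} and \eqref{eq:tight}, the functions $\neps(T_j,\cdot)$ satisfy \eqref{H4} along the subsequence, with $u(T_j,\cdot)$ in place of $u^0$. Until $T_{j+1}$, $\neps$ coincides with the solution issued from these data in the constant environment $R_j$. The first claim thus follows from Theorem \ref{th:main}. If each $\partial_IR_j$ is locally Lipschitz, then \eqref{H5}--\eqref{H6} hold with a step function $V$, and Theorem \ref{th:uniq} applies.\qed

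\appendix
\section{Proof of Proposition \ref{pr:ex}}\label{se:ex}

\subsection*{A H\"older continuous environment}
We construct two groups of traits, neither of which can invade the other. For $k\ge1$, let
\[
a_k=k^{-3},\qquad\ell_k=\frac{\Lambda}{k\ln^2(k+1)},\qquad t_k=\sum_{j\ge k}\ell_j .
\]
Let $p\ge0$ be smooth, supported in $[\frac18,\frac38]$, with integral $1$. Let $q\in C_c^\infty((0,\frac12);[0,1])$ equal $1$ on $[\frac18,\frac38]$. For $t=t_{k+1}+s\ell_k$ with $s\in[0,1]$, set
\[
f(t)=\frac{a_{k+1}\,p(s)-a_k\,p(s-\frac12)}{\ell_k},\qquad b(t)=1+\Big(\frac{a_k}{a_{k+1}}-1\Big)q(s).
\]
Set $f(0)=0$ and $b(0)=1$. For $t\ge t_1$, set $f(t)=\min(t-t_1,2)$ and $b(t)=1$. Then $1\le b\le8$, and we fix $\Lambda$ so large that $|f|\le\frac12$ on $[0,t_1]$.

On $[t_{k+1},t_k]$, the functions $f$ and $b-1$ are combinations of rescaled bumps, with amplitudes $O(1/k)=O(\ell_k^\alpha)$ for every $\alpha<1$. Hence they are $\alpha$-H\"older. On the same interval, $bf=a_k\big(p(s)-p(s-\frac12)\big)/\ell_k$. Moreover $F(t)=\int_0^tf$ rises there from $-a_{k+1}$ to $0$, and then falls to $-a_k$. Therefore
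\begin{equation}\label{eq:signs}
\int_0^tbf\ge0\ \text{ for all }t,\qquad F\le0\ \text{ on }[0,t_1+1],\qquad F(t_1+1)=-\tfrac12 .
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define $T=t_1+\frac32$ and
\[
R=\chi R_++(1-\chi)R_-,\qquad R_+=1-I,\qquad R_-=b(t)(1-f(t)-I).
\]
Take $\neps^0=e^{-z_+/\eps}\mathbf 1_{[L,L+1]}+e^{-z_-/\eps}\mathbf 1_{[-L-1,-L]}$, with $z_\pm\in[0,1]$. Any limit satisfies $I\le K_0K_1$, so $R(t,x,I(t))$ is bounded independently of $L$. A path that reaches $[-1,1]$ by time $T$ has kinetic cost at least $(L-1)^2/(4T)$. For a fixed large $L$, such a path does not realize $m$. Hence, on $(0,T]$,
\[
m=\max(m_+,m_-),\qquad m_\pm(t)=-z_\pm+\int_0^tR_\pm(s,I(s))\dx s .
\]
While one of $m_\pm$ is negative, \eqref{P} involves only the other. We use this to determine $I$ for two choices of $z_\pm$, with $z>0$ small.

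\emph{Case $(z_+,z_-)=(z,9z)$.} As long as $m_-<0$, we have $m_+'=1$ wherever $m_+<0$. So $m_+$ reaches $0$ at time $z$ and stays there, and $I=\mathbf 1_{t>z}$. By \eqref{eq:signs}, $m_-\le-9z+8z-\int_0^tbf\le-z$. So this description holds up to $T$.

\emph{Case $(z_+,z_-)=(9z,z)$.} Define $\tau\le2z$ by $\int_0^\tau b(1-f)=z$. As long as $m_+<0$, the same reasoning shows that $m_-$ reaches $0$ at time $\tau$ and stays there until $t_1+1$. It is negative afterwards, since $f>1$. So $I=(1-f)_+\mathbf 1_{t>\tau}$. On $[\tau,t_1+1]$,
\[
m_+=-9z+\tau-F(\tau)+F(t)\le-6z+F(t),
\]
and afterwards $m_+'=1$. By \eqref{eq:signs}, $m_+\le-6z$ up to $T$, so this description also holds up to $T$.

In each case, for fixed $z$, the whole family $\Ieps$ converges in $L^1(0,T)$. Now let $z=z_\eps\to0$ slowly enough, with $z_\eps/\eps\to\infty$. Both families then have $n^0=0$ and the same $u^0$, equal to $0$ on the two intervals and to $-\infty$ elsewhere. The limits of $\Ieps$ are $1$ and $(1-f)_+$, and the second vanishes on $(t_1+1,T)$.

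\subsection*{A constant environment}
Let $G$ be smooth and nonincreasing on $[0,\infty)$, with $G(y)=4-11y$ on $[0,\frac14]$ and $G=1$ on $[1,\infty)$. Let $\chi\in C_c^\infty((0.9,1.1);[0,1])$ with $\chi(1)=1$. Set $x_k=2^{-k}$ and
\[
R(x,I)=-I-(|x|-1)_+^2+\sum_{k\ge7}4^{-k}\chi(2^kx)\,G(4^kI).
\]
The terms of the sum have disjoint supports. Hence $\partial_x^2R$ is bounded and $-C\le\partial_IR\le-1$, and the assumptions of \cite[Section 1.2.1]{CEM} on $R$ hold with $I_M=4^{-7}$. Let $u^0\le0$ be Lipschitz and vanish only at $0$, with $u^0=-|x|$ for $|x|\ge1$ and
\[
u^0=-\tfrac{16}7\,8^{-k}\quad\text{on }Q_k=[0.8x_k,1.2x_k],\quad k\ge7 .
\]

\emph{Two solutions of \eqref{P}.} For $\sigma=\pm1$, let $\tau_j=2^{-j}+\sigma(-2)^{-j}\ge0$. Set $t_k=\sum_{j>k}\tau_j\le2^{1-k}$ for $k\ge7$, and $t_6=\infty$. Define $I^\sigma=4^{-k}$ on $[t_k,t_{k-1})$ for $k\ge7$. Near $t=0$, one choice of $\sigma$ uses only even $k$, and the other only odd $k$.

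We have $R(x_k,4^{-k})=0$, and $R(x_k,4^{-k-i})=4^{-k}(4-12\cdot4^{-i})>0$ for $i\ge1$. The series
\[
S(z)=\sum_{i\ge1}(4-12\cdot4^{-i})z^i=\frac{4z}{1-z}-\frac{3z}{1-z/4}
\]
satisfies $S(\frac12)=\frac{16}7$ and $S(-\frac12)=0$. So, for both signs,
\begin{equation}\label{eq:balance}
\int_0^{t_k}R(x_k,I^\sigma)\dx t=8^{-k}\big(S(\tfrac12)+\sigma(-1)^kS(-\tfrac12)\big)=-u^0(x_k).
\end{equation}
The constant path $x_k$ thus has zero action at all times in $[t_k,t_{k-1})$, and $m\ge0$.

Suppose that some path $\gamma$ has positive action. Stop it at the first time $t$ at which its running action is maximal. Then $R(\gamma,I^\sigma)>0$ at times arbitrarily close to $t$. Let $k\ge7$ be the least index such that $\gamma([0,t])$ meets $\Supp\chi(2^k\cdot)$. Along $\gamma$ we have $R\le4^{1-k}$, and $R\le0$ when $I\ge4^{-k}$. Hence $t\le t_k$. If $\gamma$ is not contained in $Q_k$, it travels a distance at least $x_k/10$, and its action is at most $8^{1-k}-2^{-k}/800<0$. If $\gamma$ is contained in $Q_k$, then $R(\gamma,I^\sigma)\le R(x_k,I^\sigma)$, and its action is nonpositive by \eqref{eq:balance}. Both cases are contradictory. So $m\equiv0$, and both $I^\sigma$ solve \eqref{P}. Let $u^\sigma$ be the corresponding value functions.

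\emph{Both solutions are limits.} Fix $\delta>0$ and take $\neps^0$ proportional to $e^{u^\sigma(\delta,\cdot)/\eps}$, with mass $1$. The function $u^\sigma(\delta,\cdot)$ vanishes at some $x_k$. Any solution of \eqref{P} with this initial value is nondecreasing, by Lemma \ref{le:mono}, and satisfies $\int_0^tR(x_k,I)\le0$ for all $t$. Hence $I\ge4^{-k}$. Since $\partial_IR$ is Lipschitz on $\R\times[4^{-k},\infty)$, the proof of Theorem \ref{th:uniq} shows that this solution is unique. By dynamic programming it is $I^\sigma(\delta+\cdot)$, and so $\Ieps\to I^\sigma(\delta+\cdot)$ in $L^1_{\rm loc}$.

As $\delta\to0$, $u^\sigma(\delta,\cdot)\to u^0$ locally uniformly, and $u^\sigma(\delta,x)\le C-|x|$. Letting $\delta=\delta_\eps\to0$ slowly, we obtain for each $\sigma$ initial data that satisfy \eqref{H4} with $u^0$, converge to the Dirac mass at $0$, and give $\Ieps\to I^\sigma$.\qed

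\end{document}
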